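\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}\newcommand{\CE}{\mathcal{E}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}\newcommand{\CO}{\mathcal{O}}\newcommand{\CS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\N}{\mathrm{N}}
\newcommand{\ov}{\overline}
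\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Cube sums of form $Dp$ and $Dp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primes $p$ for which $Dp$ and $Dp^2$ are both cube sums. For $D=3$ they include every $p\equiv 2\bmod 3$, and we prove that they include at most one ninth of the primes $p\equiv 4,7\bmod 9$. For every positive integer $D$ we show that they have lower density at least $1/216$. The existence statements use the recently announced Selmer converse theorem.
\end{abstract}
\maketitle

\section{Introduction}
A positive integer is said to be a cube sum when it equals $a^3+b^3$ for some nonzero rationals $a,b$. Using Heegner points, Shu and Yin \cite{SY} showed that $3p$ and $3p^2$ are cube sums for every prime $p\equiv 2,5\bmod 9$. We ask how far the hypothesis on $p$ can be relaxed, and whether $3$ can be replaced by an arbitrary multiplier.

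The existence problem has advanced since then. Sylvester's conjecture was settled by Yin and by Burungale and Tian (see \cite{BT1}), and OpenAI \cite{OA} has announced that Selmer corank one implies rank one for all elliptic curves over $\BQ$ (see also \cite{BT2}). For $p\equiv1\bmod 3$, the first descent shows that neither $3p$ nor $3p^2$ is a cube sum unless $3$ is a cube modulo $p$; see \cite{Selmer,Monsky,DJ}. This leaves a third of these primes undecided, and we know of no better density bound.

Put $\theta=\sqrt[3]{3}$ and $\varepsilon=\theta^2-2$. If $p\equiv4,7\bmod 9$ and $3$ is a cube modulo $p$, then $p$ has three prime factors in the principal ideal domain $\BZ[\theta]$, and the unit $\varepsilon$ is a cube modulo exactly one of them, say $\rho$ (Lemma \ref{three}). We call such a prime $p$ \emph{special} if $p/\rho$ is a cube modulo $\rho$. Our main result is the following.

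\begin{thm}\label{main}
Let $\CS$ be the set of primes $p$ such that $3p$ and $3p^2$ are both cube sums.
\begin{itemize}
\item[1.] Every prime $p\equiv 2\bmod 3$ belongs to $\CS$.
\item[2.] Every prime $p\equiv4,7\bmod 9$ belonging to $\CS$ is special.
\item[3.] If $9\mid m$, $(a,m)=1$ and $a\equiv 4,7\bmod 9$, then the special primes have relative density $1/9$ among the primes $p\equiv a\bmod m$.
\end{itemize}
Moreover, $\CS$ has lower density at least $1/2$ and upper density at most $16/27$.
\end{thm}

Let $E_n$ denote the curve $x^3+y^3=nz^3$ with origin $(1:-1:0)$, and let $w(n)$ be its root number. The signs $w(Dp)$ and $w(Dp^2)$ depend only on $p$ modulo $9D$, for $p\nmid 3D$. Our second result treats all multipliers, with constants independent of $D$.

\begin{thm}\label{main2}
Let $D\geq1$ be an integer, let $9D\mid m$, and let $J$ be a nonempty subset of $\{1,2\}$. Let $\CC$ be a reduced residue class modulo $m$ on which $w(Dp^j)=-1$ for $j\in J$. Then the primes $p\in\CC$ such that $Dp^j$ is a cube sum for all $j\in J$ have relative lower density at least $1/4$ if $|J|=1$, and at least $1/36$ if $|J|=2$.

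In particular, for every $D$ the primes $p$ such that $Dp$ and $Dp^2$ are both cube sums have lower density at least $1/216$.
\end{thm}

Part 1 of Theorem \ref{main} adds the class $8\bmod 9$ to \cite{SY}. It is an immediate consequence of \cite{OA} and classical descent, and we claim no novelty for it. There and in Theorem \ref{main2} we prove that the $3^\infty$-Selmer corank is one, and we quote the preprint \cite{OA} to obtain a rational point. Parts 2 and 3 of Theorem \ref{main} and the bound $16/27$ do not depend on \cite{OA}.

The new statements lie beyond the first descent. Higher descents on $E_n$ go back to Cassels \cite{Cassels}. Following an idea of Smith \cite{Smith1,Smith2}, used for cubic twists in \cite{KS}, we compare the Selmer cocycles of different twists. For Theorem \ref{main2} we compare two primes, and the outcome is controlled by Chebotarev's theorem. For Theorem \ref{main} we compare $E_{3p}$ with $E_{3p^2}$ modulo $(\sqrt{-3})^3$, and the outcome is a cubic analogue of the spin of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Spins were applied to quadratic twists in \cite{FIMR,KM1}, and other cubic spins occur in \cite{Merikoski,KU,FU}. The equidistribution that we need is proved here, with no hypothesis on short character sums.

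One expects $\CS$ to have density exactly $1/2$, and the proportions in Theorem \ref{main2} to be $1$. We prove neither. For $p\equiv1\bmod 9$ we do not improve on the first descent for $3p$ and $3p^2$, and our criterion does not say which of the two numbers fails to be a cube sum.

\section{Selmer cocycles}
\subsection{Root numbers and coranks}
Let $r(n)$ be the corank of $\Sel_{3^\infty}(E_n/\BQ)$. If the cube-free part of $n$ exceeds $2$, then $E_n(\BQ)$ is torsion-free, and $n$ is a cube sum exactly when this group has positive rank. In that case $r(n)\geq1$. We quote the following results.

\begin{thm}\label{quoted}
Let $n$ be a positive cube-free integer.
\begin{itemize}
\item[1.] \textup{(\cite{BS})} We have $w(n)=-w_3(-1)^t$, where $t$ is the number of primes $q\equiv2\bmod3$ dividing $n$, and $w_3=-1$ if $n\equiv\pm1,\pm3\bmod 9$ and $w_3=1$ otherwise.
\item[2.] \textup{(\cite[Theorem 1.4]{DD})} We have $(-1)^{r(n)}=w(n)$.
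\item[3.] \textup{(\cite[Theorem 1.1]{OA})} If $r(n)=1$, then $E_n(\BQ)$ has rank one.
\end{itemize}
\end{thm}

\subsection{Local conditions}
Let $\omega=e^{2\pi i/3}$, $K=\BQ(\omega)$, $\lambda=\omega-\omega^2$ and $\CO_3=\BZ_3[\omega]$. For a field $k\supset K$ with absolute Galois group $G_k$ and $a\in k^\times$, define $\chi_a$ and $\kappa_a:G_k\to\BF_3$ by
\[g(\sqrt[3]a)/\sqrt[3]a=\chi_a(g)=\omega^{\kappa_a(g)}.\]
We identify $k^\times/k^{\times3}$ with $\Hom(G_k,\BF_3)$ by $a\mapsto\kappa_a$. Angle brackets denote subgroups of this group, and $G_v$ denotes a decomposition group at a prime $v$.

Let $\omega$ act on $E_n$ by $(x:y:z)\mapsto(\omega x:\omega y:z)$. The $3$-adic Tate module $T_n$ is free of rank one over $\CO_3$. We fix a basis, and write $\psi_n:G_K\to\CO_3^\times$ for the Galois action. The nine flexes of $E_1$ are $K$-rational, so $\psi_1\equiv1\bmod3$. The isomorphism $E_n\to E_1$ which multiplies $z$ by $\sqrt[3]n$ gives
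\begin{equation}\label{psi}
\psi_n=\psi_1\chi_n,\qquad (\psi_n-1)/\lambda\equiv-\kappa_n\bmod\lambda .
\end{equation}

Let $H^1_f(K_v,T_n)$ be the Kummer image of the $3$-adic completion of $E_n(K_v)$. It is saturated in $H^1(K_v,T_n)$, because the quotient is the Tate module of $H^1(K_v,E_n)$. Its reduction modulo $\lambda$ is a subgroup $W_v(n)$ of $K_v^\times/K_v^{\times3}$. Both groups depend only on $n$ modulo $K_v^{\times3}$. The dual of the isogeny $\lambda$ is $-\lambda$, so by Tate duality $W_v(n)$ is isotropic for the cubic Hilbert symbol.

Let $S_n\subset H^1(K,T_n)$ be the Selmer group defined by these local conditions. A \emph{Selmer cocycle for $n$ over $a\in K^\times$} is a continuous map $c:G_K\to\CO_3$ such that
\[c(gh)=c(g)+\psi_n(g)c(h),\qquad [c]\in S_n,\qquad c\equiv\kappa_a\bmod\lambda.\]
Let $V_n\subset K^\times/K^{\times3}$ be the group of classes $a$ over which there is such a cocycle.

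\begin{lem}\label{local}
The group $V_n$ has dimension $r(n)+1$, contains $n$, and is stable under complex conjugation. Let $c$ be a Selmer cocycle for $n$ over $a$, and let $v\nmid3$.
\begin{itemize}
\item[1.] If $v\nmid n$, then $c$ vanishes on the inertia groups at $v$. Hence $V_n$ consists of classes of units of $\CO_K[1/3n]$.
\item[2.] If $3\nmid v(n)$, then $a\in\langle n\rangle$ in $K_v^\times/K_v^{\times3}$. If moreover $a\in K_v^{\times3}$, then $c=x(\psi_n-1)$ on $G_v$ for some $x\in\CO_3$.
\end{itemize}
\end{lem}
\begin{proof}
Since $S_n$ is saturated, $V_n\simeq S_n/\lambda S_n$. The $\CO_3$-rank of $S_n$ is $r(n)$, as $E_n$ is isogenous to its quadratic twist by $-3$. Its torsion submodule $E_n(K)[3^\infty]$ is nonzero and cyclic. This gives the dimension. The torsion class $(1-\psi_n)/\lambda$ lies over $n$, and stability holds because $E_n$ is defined over $\BQ$.

For $v\nmid3$ the group $H^1_f(K_v,T_n)$ is finite, so $c=x(\psi_n-1)$ on $G_v$ with $x\in\BQ_3(\omega)$. This proves 1, as $K$ has class number one. If $3\nmid v(n)$, then $\psi_n$ takes the value $\omega$ on inertia. Thus $\lambda x\in\CO_3$ and $\kappa_a\equiv-\lambda x\kappa_n$ on $G_v$, which proves 2.
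\end{proof}

\subsection{The first descent for $3p$ and $3p^2$}
For $p\equiv1\bmod3$ we write $p=\pi\ov\pi$ with $\pi\equiv1\bmod3$. By cubic reciprocity the symbol $\leg{\ov\pi}{\pi}$ equals its complex conjugate, so $\ov\pi$ is a cube modulo $\pi$.

\begin{prop}\label{first}
Let $p\neq3$ be a prime and let $n=3p$ or $3p^2$.
\begin{itemize}
\item[1.] If $p\equiv2\bmod3$, then $r(n)=1$.
\item[2.] If $p\equiv1\bmod3$ and $n$ is a cube sum, then $3$ is a cube modulo $p$.
\item[3.] If $p\equiv4,7\bmod9$ and $n$ is a cube sum, then $V_n=\langle3,\pi,\ov\pi\rangle$. This is the group of all classes of units of $\CO_K[1/3p]$ which lie in $\langle p\rangle$ locally at $\pi$.
\end{itemize}
\end{prop}
\begin{proof}
If $p\equiv2\bmod3$, then $V_n\subset\langle\omega,3,p\rangle$ and $r(n)$ is odd, so $r(n)=1$.

Let $p\equiv1\bmod3$ and let $n$ be a cube sum. Then $r(n)$ is even and positive, so $V_n$ is a subspace of $\langle\omega,3,\pi,\ov\pi\rangle$ of dimension at least $3$. Suppose that $3$ is not a cube modulo $p$. Then the element $\pi$ lies in $\langle n\rangle$ locally at $\ov\pi$ but not at $\pi$, and symmetrically for $\ov\pi$. So Lemma \ref{local} imposes two independent conditions, a contradiction. It follows that locally at $\pi$ the elements $3,\pi,\ov\pi$ lie in $\langle n\rangle=\langle p\rangle$. If $p\not\equiv1\bmod9$, then $\omega$ does not, and 3 follows.
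\end{proof}

\section{Cube sums with an arbitrary multiplier}
We keep the notation of Theorem \ref{main2}. Let $\Sigma$ be the set of primes of $K$ dividing $3D$, and let $U$ be the group of $\Sigma$-units modulo cubes. Superscripts $\pm$ denote eigenspaces for complex conjugation, so that $U^+$ is represented by rational numbers. The quotient of two primes in $\CC$ is a cube at every $v\in\Sigma$. Hence the groups
\[U_j=\{a\in U:\ a\in W_v(Dp^j)\text{ for all }v\in\Sigma\},\qquad j\in J,\]
do not depend on $p\in\CC$. Let $A_j(p)$ consist of the $a\in U_j$ that are cubes at the primes above $p$. These groups are stable under conjugation, and $V_{Dp^j}\cap U\subset A_j(p)$ by Lemma \ref{local}.

We call $p\in\CC$ \emph{admissible} if $p\equiv2\bmod3$, or if for each $j\in J$ either $U_j^+=0$ or $U_j^+\not\subset A_j(p)$.

\begin{lem}\label{corank}
Let $p$ be admissible, $j\in J$ and $n=Dp^j$. If $V_n\cap U^+$ and $V_n\cap U^-$ have dimension at most one, then $r(n)=1$.
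\end{lem}
\begin{proof}
By parity it suffices to show that $\dim V_n\leq3$. The kernel of the valuation map $V_n\to\bigoplus_{v\mid p}\BF_3$ is $V_n\cap U$. This settles the cases where $p$ is inert or $U_j^+=0$. Otherwise take a rational $b\in U_j^+$ which is not a cube modulo $p$. For $a\in V_n$ the Hilbert symbols $(a,b)_v$ are trivial at $v\in\Sigma$, by isotropy. The product formula and $\leg{b}{\ov\pi}=\leg b\pi^{-1}\ne1$ give $v_\pi(a)\equiv v_{\ov\pi}(a)\bmod3$. So the valuation map has image of dimension at most one.
\end{proof}

Let $G_{K,\Sigma}$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. As $K$ has class number one, $H^2(G_{K,\Sigma},\mu_3)$ injects into $\bigoplus_{v\in\Sigma}H^2(K_v,\mu_3)$. By isotropy, for $a,b\in U_j$ we may therefore fix a continuous map $\phi_{a,b}:G_{K,\Sigma}\to\BF_3$ with $d\phi_{a,b}=\kappa_a\cup\kappa_b$, that is,
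\begin{equation}\label{heis}
\phi_{a,b}(gh)=\phi_{a,b}(g)+\phi_{a,b}(h)-\kappa_a(g)\kappa_b(h).
\end{equation}
On $\ker\kappa_a\cap\ker\kappa_b$ it is a homomorphism, invariant under conjugation by $G_{K,\Sigma}$. For $a,b\in A_j(p)$ put
\[X_p(a,b)=\sum_{v\mid p}\phi_{a,b}(\Frob_v).\]
The next lemma is a form of R\'edei reciprocity; compare \cite{Smith1,KS}.

\begin{lem}\label{redei}
Let $p,p'\in\CC$ be primes with $A_j(p)=A_j(p')=A$. If $a\in A\cap V_{Dp^j}\cap V_{Dp'^j}$, then $X_p(a,b)=X_{p'}(a,b)$ for all $b\in A$.
\end{lem}
\begin{proof}
We may assume $p\ne p'$. Let $c,c'$ be Selmer cocycles over $a$ for $Dp^j$ and $Dp'^j$. Put $u=(p/p')^j$ and $e=(c-c')/\lambda\bmod\lambda$. By \eqref{psi} we have $de=\kappa_u\cup\kappa_a$, so
\[e\cup\kappa_b+\kappa_u\cup\phi_{a,b}\]
is a $2$-cocycle on $G_K$ with values in $\BF_3\simeq\mu_3$. Its local invariants add up to zero.

At $v\in\Sigma$ the character $\kappa_u$ vanishes, and $c,c'$ lie in the same saturated module $H^1_f$. Hence $e|_{G_v}\in W_v(Dp^j)$, and the invariant is zero by isotropy. At $v\nmid 3Dpp'$ the cocycle is unramified and the invariant is again zero. At $v\mid pp'$ the character $\kappa_b$ vanishes and $\phi_{a,b}$ is an unramified character. The invariant is then $v(u)\phi_{a,b}(\Frob_v)$, up to a sign independent of $v$. The sum is $\pm j(X_p(a,b)-X_{p'}(a,b))$.
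\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose a finite Galois extension $\Omega/\BQ$, unramified outside $m$, which contains $K(\mu_m,\sqrt[3]U)$ and through which all the $\phi_{a,b}$ factor. Let $C\subset\Gal(\Omega/\BQ)$ be the set of elements lying over $\CC$. We say that $p$ belongs to $g\in C$ if $g$ is a Frobenius element at $p$. Let $\Gamma$ be the commutator subgroup of $\Gal(\Omega/K)$. It fixes $K(\mu_m,\sqrt[3]U)$, so $C$ is a union of cosets $g\Gamma$. The groups $A_j=A_j(p)$ and the admissibility of $p$ depend only on the coset.

A proportion at least $(2/3)^{|J|}$ of the cosets is admissible. Indeed, suppose that the primes of $\CC$ split in $K$. Since $K(\sqrt[3]{U^+})\cap\BQ(\mu_m)=K$, the elements of $C$ are equidistributed in $\Hom(U^+,\BF_3)$, and we need only avoid the value zero on at most $|J|$ nonzero vectors.

Fix an admissible coset $g\Gamma$. For $z\in\Gamma$ put $B_z(a,b)=\phi_{a,b}(z)$. By \eqref{heis} this is additive in $z$, and
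\[B_{xyx^{-1}y^{-1}}(a,b)=\kappa_a(y)\kappa_b(x)-\kappa_a(x)\kappa_b(y).\]
Here $x$ and $y$ induce arbitrary linear forms on $U$. Write $\Alt$ for the space of alternating forms. It follows that the homomorphism $z\mapsto (B_z|_{A_j^\pm})_{j,\pm}$ has image $Y^+\times Y^-$, where $Y^\pm$ is the image of $\Alt(U^\pm)$ in $\prod_{j\in J}\Alt(A_j^\pm)$.

Let $a,b\in A_j$ lie in the same eigenspace. If $\iota\in\Gal(\Omega/\BQ)$ is nontrivial on $K$, then $\kappa_a(\iota x\iota^{-1})=-\kappa_{\ov a}(x)$, so $B_{\iota z\iota^{-1}}(a,b)=B_z(a,b)$. Let $p$ belong to $gz$. The Frobenius elements over $K$ are $gz$ and $\iota gz\iota^{-1}$ if $p$ splits, and $g^2(g^{-1}zg)z$ if $p$ is inert. In both cases
\[X_p(a,b)=X(a,b)+2B_z(a,b),\]
where $X(a,b)$ is independent of $z$ and $p$.

Fix $j$ and a sign, put $d=\dim A_j^\pm$, and let $a\in A_j^\pm$ be nontrivial. By Lemma \ref{redei}, the linear form $B_z(a,\cdot)$ on $A_j^\pm$ is the same for all $z$ such that $a\in V_{Dp^j}$ for some $p$ belonging to $gz$. The images of these $z$ in $Y^\pm$ thus form a subset $Y_a$ of proportion at most $3^{1-d}$. There are fewer than $3^d$ elements $a$. Hence less than $3/8$ of the elements of $Y^\pm$ lie in eight or more of the sets $Y_a$. For all other elements, $\dim(V_{Dp^j}\cap U^\pm)\leq1$ for every corresponding prime $p$.

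By Lemma \ref{corank}, for a proportion at least $(1-3|J|/8)^2$ of the $z\in\Gamma$, every prime belonging to $gz$ satisfies $r(Dp^j)=1$ for all $j\in J$. Chebotarev's theorem and Theorem \ref{quoted} now give the lower bound $(2/3)^{|J|}(1-3|J|/8)^2$. This equals $25/96>1/4$ if $|J|=1$ and $1/36$ if $|J|=2$.

Finally, $w(Dp)=w(Dp^2)=\pm w(D)$ when $p\equiv\pm1\bmod 9$ and $p\nmid D$. So both signs are $-1$ on one of these two classes, which has density $1/6$.
\end{proof}

\section{The explicit criterion}
\subsection{Primes of the pure cubic field}
Let $F=\BQ(\theta)$ and $L=K(\theta)$. It is classical that $\CO_F=\BZ[\theta]$ and that $F$ has class number one. By Brauer's class number relation so does $L$. The field $L$ is unramified outside $3$, and its only prime above $3$ is $(\lambda/\theta)$. Let $\sigma\in\Gal(L/K)$ send $\theta$ to $\omega\theta$.

From now on $\leg{\cdot}{\cdot}$ is the cubic residue symbol of $L$, taken to be zero for entries that are not coprime. Let $\alpha,\beta\in\CO_L$ be nonzero with $\alpha$ prime to $3$, and let $\fb$ be the prime-to-$3$ part of $(\beta)$. The reciprocity law reads
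\begin{equation}\label{rec}
\leg\beta\alpha=[\alpha,\beta]\leg\alpha\fb,
\end{equation}
where $[\alpha,\beta]\in\mu_3$ is the Hilbert symbol at the prime above $3$, suitably normalized. Elements congruent to $1$ modulo $9$ are cubes at that prime. So $[\alpha,\beta]$ depends on $\alpha$ only modulo $9$, and likewise on $\beta$ if $\beta$ is prime to $3$.

Let $p\equiv4,7\bmod9$ be a prime modulo which $3$ is a cube. It splits completely in $L$. For a prime element $\varpi$ of $L$ above $p$, the three primes of $F$ above $p$ are generated by $\rho_i=\N_{L/F}(\sigma^i\varpi)$, $i=0,1,2$.

\begin{lem}\label{three}
The unit $\varepsilon$ generates $\CO_F^\times$ modulo cubes, and it is a cube modulo exactly one of the $\rho_i$. If this one is $\rho_0$, then
\[\leg{\rho_1}{\varpi}=\leg{\rho_2}{\varpi},\]
and $p$ is special if and only if this symbol equals $1$.
\end{lem}
\begin{proof}
The homomorphisms $\BZ[\theta]\to\BF_{61}$ given by $\theta\mapsto5$ and $\theta\mapsto4$ send $\varepsilon$ to the cube $23=(-7)^3$ and to the non-cube $14$. In particular $\varepsilon$ is not a cube in $F$, and $\CO_F^\times$ has rank one. This gives the first assertion.

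By Hilbert's Theorem 90, $\varepsilon=\sigma\beta/\beta$ for some $\beta\in L^\times$. The ideal $(\beta)$ is $\sigma$-stable, so $\beta$ is the product of an element of $K$, a power of $\lambda/\theta$ and a unit $u$. Hence $\sigma\varepsilon/\varepsilon=\N_{L/K}(u)/(\sigma u)^3$ equals $\omega^k$ modulo cubes for some $k$. For every completely split prime $\varpi$ we obtain
\[\leg{\varepsilon}{\sigma^i\varpi}=\leg\varepsilon\varpi\leg\omega\varpi^{-ki}.\]
The computation modulo $61$ shows that $3\nmid k$. Since $p\not\equiv1\bmod9$, the three symbols are distinct, and exactly one is trivial.

Suppose that $\leg\varepsilon\varpi=1$. Then $\Psi((a))=\leg a\varpi$ defines a cubic ray class character of $F$ of conductor $(\rho_0)$. The character $\Psi\circ\N_{L/F}$ cuts out a field $L(\sqrt[3]\eta)$, which is ramified over $L$ exactly at $\varpi$ and $\ov\varpi$. This field is abelian over $F$, so $\eta\ov\eta$ is a cube. We may therefore take $(\eta)=(\varpi\ov\varpi^2)$, and then $\leg{\eta}{\cdot}=\Psi^{\pm1}\circ\N_{L/F}$. Since $L(\sqrt[3]\eta)/L$ is unramified above $3$ and $\sigma\eta$ is a unit there, \eqref{rec} gives
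\[\leg{\eta}{\sigma\eta}=\leg{\sigma\eta}{\eta}=\leg{\eta}{\sigma^{-1}\eta}.\]
This says that $\Psi(\rho_1\rho_2^2)=\Psi(\rho_2\rho_1^2)$, that is, $\Psi(\rho_1)=\Psi(\rho_2)$. Finally $\Psi(p/\rho_0)=\Psi(\rho_1)^2$.
\end{proof}

\subsection{Comparison of the two twists}
\begin{prop}\label{norm}
Let $p\equiv4,7\bmod9$ belong to $\CS$. Then there is a unit $\xi$ of $\CO_L[1/3p]$ such that $\N_{L/K}\xi\in pK^{\times3}$ and $\xi\in\langle p\rangle$ in $L_v^\times/L_v^{\times3}$ for every $v\mid p$.
\end{prop}
\begin{proof}
By Proposition \ref{first}, $p$ splits completely in $L$ and $V_{3p}=V_{3p^2}=\langle3,\pi,\ov\pi\rangle$. Write $\psi=\psi_3$ and $\chi=\chi_p$, so that $\psi_{3p}=\psi\chi$ and $\psi_{3p^2}=\psi\chi^{-1}$. Note that $\psi\equiv1\bmod3$ on $G_L$. Lift $\sigma$ to an element of $G_K$ with $\chi(\sigma)=1$. Then $\psi(\sigma)\equiv\omega\bmod3$.

Let $c_+$ and $c_-$ be Selmer cocycles over $3$ for $3p$ and $3p^2$. After scaling by elements of $1+\lambda\CO_3$ we have $c_\pm(\sigma)=1$. On $G_L$ the cocycles $d_\pm=c_\pm/\lambda$ are integral. For $g\in G_L$ the cocycle relation gives
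\begin{equation}\label{conj}
d_\pm(\sigma g\sigma^{-1})=\psi(\sigma)d_\pm(g)-\frac{\psi\chi^{\pm1}(g)-1}{\lambda},\qquad
d_\pm(\sigma^3)=\frac{1+\psi(\sigma)+\psi(\sigma)^2}{\lambda}\equiv0\bmod\lambda.
\end{equation}
Every decomposition group $G_v$ above $p$ lies in $G_L$. By Lemma \ref{local} there are $x_\pm\in\CO_3$, depending on $G_v$, such that
\begin{equation}\label{atp}
d_\pm=x_\pm\frac{\psi\chi^{\pm1}-1}{\lambda}\equiv\mp x_\pm\kappa_p\bmod\lambda\qquad\text{on }G_v.
\end{equation}

We first arrange that $d_++d_-\equiv0\bmod\lambda$. By \eqref{psi} and \eqref{conj}, the reduction of $d_++d_-$ is a homomorphism $G_L\to\BF_3$ which is invariant under $\sigma$ and vanishes at $\sigma^3$. So it extends to a character $\kappa_a$ of $G_K$. This character is unramified outside $3p$, and by \eqref{atp} it is a multiple of $\kappa_p$ at $\pi$. By Proposition \ref{first} there is a Selmer cocycle $c'$ for $3p$ over $a$. We replace $c_+$ by $c_+-\lambda c'$ and scale again so that $c_+(\sigma)=1$. Now $d_++d_-\equiv0\bmod\lambda$, and consequently $x_+\equiv x_-\bmod\lambda$ in \eqref{atp}.

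Let $h=d_+-d_-\bmod 3$. For $g,g'\in G_L$ we have $\psi\chi^{\pm1}(g)\equiv1\mp\lambda\kappa_p(g)\bmod3$, and so
\[h(gg')-h(g)-h(g')\equiv-\lambda\kappa_p(g)\bigl(d_+(g')+d_-(g')\bigr)\equiv0\bmod3.\]
Thus $h:G_L\to\CO_3/3$ is a homomorphism, unramified outside $3p$. Since $(\chi-\chi^{-1})/\lambda\equiv\kappa_p\bmod3$, the relations \eqref{conj} become
\begin{equation}\label{h}
h(\sigma g\sigma^{-1})=\omega h(g)-\kappa_p(g),\qquad h(\sigma^3)=0.
\end{equation}
If $g\in G_v$ and $\chi(g)=1$, then \eqref{atp} gives $h(g)\equiv(x_+-x_-)(\psi(g)-1)/\lambda\equiv0\bmod 3$.

Write $h=h_0+(\omega-1)h_1$ with $h_0,h_1:G_L\to\BF_3$, and let $\kappa_\xi=-h_1$. As $L$ has class number one, we may take $\xi$ to be a unit of $\CO_L[1/3p]$. We have just seen that $h_1$ vanishes on $G_v\cap\ker\kappa_p$, so $\xi\in\langle p\rangle$ at every $v\mid p$. By \eqref{h}, conjugation by $\sigma$ sends $h_1$ to $h_1+h_0$ and $h_0$ to $h_0-\kappa_p$. Therefore
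\[\sum_{i=0}^2h_1(\sigma^ig\sigma^{-i})=-\kappa_p(g)\quad(g\in G_L),\qquad h_1(\sigma^3)=0=-\kappa_p(\sigma).\]
The left-hand sides are the values at $g$ and at $\sigma$ of the corestriction of $h_1$ to $G_K$. Corestriction corresponds to the norm in Kummer theory, so $\N_{L/K}\xi\in pK^{\times3}$.
\end{proof}

\begin{thm}\label{criterion}
Every prime $p\equiv4,7\bmod9$ in $\CS$ is special.
\end{thm}
\begin{proof}
Take $\xi$ from Proposition \ref{norm}, and choose $\varpi$ with $\leg\varepsilon\varpi=1$. In $F$ we can write
\[\xi\ov\xi=u\,\theta^{b}p^{e_0}\rho_1^{e_1}\rho_2^{e_2},\qquad u\in\CO_F^\times.\]
Its norm to $\BQ$ is $p^2$ times a cube, so $b\equiv0$ and $e_1+e_2\equiv2\bmod3$. Both $\xi$ and $\ov\xi$ lie in $\langle p\rangle$ at $\varpi$. Hence the local unit $u\theta^b\rho_1^{e_1}\rho_2^{e_2}$ is a cube modulo $\varpi$. By Lemma \ref{three} this means that $\leg{\rho_1}\varpi^2=1$, so $p$ is special.
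\end{proof}

\begin{remark}
Here are the primes $p\equiv4,7\bmod9$ below $200$ modulo which $3$ is a cube. The number $2$ is a cube modulo none of them.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$&$61$&$67$&$103$&$151$&$193$\\ \hline
$\rho$&$1+2\theta+2\theta^2$&$4+\theta$&$-2+\theta+2\theta^2$&$7-4\theta$&$1+4\theta$\\ \hline
$p/\rho\bmod\rho$&$28$&$48$&$-6$&$-4$&$3$\\ \hline
special&yes&no&no&no&yes\\ \hline
\end{tabular}
\end{center}
For example, $3\cdot67$ is a cube sum \cite{Monsky}, and therefore $3\cdot67^2$ is not.
\end{remark}

\section{The density of special primes}
Write $\CO=\CO_L$, and identify it with $\BZ^6$ by a choice of basis. Let $\N$ be the absolute norm and let $e(x)=e^{2\pi ix}$. Every nonzero ideal $\fn$ has a generator whose archimedean absolute values are all $\asymp(\N\fn)^{1/6}$; we call it balanced. Define the spin
\[s(\alpha)=\leg{\sigma\alpha}{\alpha}\]
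for $\alpha\in\CO$ prime to $3$, and put $s(\alpha)=0$ otherwise. Let $9\mid m$, and let $\CE$ be the group of cubes of units congruent to $1$ modulo $m$. Let $\varphi$ be a complex function on $\CO/m$ supported on the invertible classes. The product $\varphi s$ is invariant under $\CE$, and we set
\[a_\varphi(\fn)=\sum_{\alpha\bmod\CE,\ (\alpha)=\fn}\varphi(\alpha)s(\alpha).\]

\begin{thm}\label{spin}
There is a $\delta>0$ such that $\sum_{\N\fp\leq x}a_\varphi(\fp)\ll_\varphi x^{1-\delta}$, where $\fp$ runs over the prime ideals of $\CO$.
\end{thm}

We use Vinogradov's method in the form of \cite[Proposition 5.2]{FIMR}; see also \cite[Section 2]{KM2}. It states that a bounded sequence $a(\fn)$ satisfies $\sum_{\N\fp\le x}a(\fp)\ll x^{1-\delta}$ for some $\delta>0$, provided that there are $\delta_1,\delta_2>0$ with
\begin{align}
\sum_{\N\fn\leq x,\ \fd\mid\fn}a(\fn)&\ll x^{1-\delta_1},\label{I}\\
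\sum_{\N\fm\leq M}\sum_{\N\fn\leq N}v_\fm v'_\fn a(\fm\fn)&\ll (MN)^{1+o(1)}\min(M,N)^{-\delta_2},\label{II}
\end{align}
uniformly in the ideal $\fd$ and in the coefficients $|v_\fm|,|v'_\fn|\leq1$.

\subsection{Linear sums}
\begin{prop}\label{linear}
There is a $c>0$ such that, for every $W\in C_c^\infty(\BR^6)$,
\[\sum_{\alpha\in\CO}s(\alpha)e(\xi_0\cdot\alpha)W(\alpha/H)\ll_W H^{6-c}\]
uniformly in $H\geq1$ and $\xi_0\in\BR^6$.
\end{prop}

As in \cite{FIMR}, we use that the spin becomes a character of large modulus on each coset of $\CO_K$. The same holds for the cosets of $\gamma\CO_K$. We estimate the sum only on those cosets whose modulus has many small factors, and we show that they cover $\CO$ evenly as $\gamma$ varies.

Let $f(\alpha)$ denote the summand. We assume that $H$ is large and put $R=\lfloor H^{1/1000}\rfloor$. Choose balanced prime elements $\gamma_1,\dots,\gamma_R$ with norms in $[R^{36},2R^{36}]$, any six of which are linearly independent over $\BQ$. They can be chosen one at a time: there are $\gg R^{36}/\log R$ candidates, and each of the at most $R^5$ proper subspaces to be avoided contains $O(R^{30})$ of them.

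Let $\CI$ be the set of ideals $\fd=\fp_1\cdots\fp_7$ such that $\N\fp_i$ is a prime number in $(2^iH^{1/2},2^{i+1}H^{1/2}]$. Then
\[\N\fd\asymp H^{7/2},\qquad \Delta:=\sum_{\fd\in\CI}\frac1{\N\fd}\asymp(\log H)^{-7}.\]
Consider the $\CO_K$-linear map
\[b_r(\alpha)=\gamma_r\,\sigma\alpha-\alpha\,\sigma\gamma_r,\]
whose kernel is $\CO\cap\gamma_rK$. Let $\nu_r(\alpha)$ be the number of $\fd\in\CI$ dividing $b_r(\alpha)$ if $b_r(\alpha)\neq0$, and let $\nu_r(\alpha)=0$ otherwise. This weight is invariant under translation by $\gamma_r\CO_K$, and $\nu_r(\alpha)\ll(\log(H+|\alpha|)/\log H)^7$.

\begin{lem}\label{cosets}
There is an absolute constant $c_0>0$ such that $\sum_\alpha f(\alpha)\nu_r(\alpha)\ll H^{6-c_0}$ for all $r$.
\end{lem}
\begin{proof}
Put $\gamma=\gamma_r$ and $Z=H/R^6$. The multiples of $\gamma$ contribute $O(H^6R^{-36})$. The support of $f$ meets $O(H^6/Z^2)$ cosets of $\gamma\CO_K$, and $\nu_r$ is constant and bounded on each. It is therefore enough to save a fixed power of $H$ over the trivial bound $Z^2$ in
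\[\sum_{t\in\CO_K}f(\alpha_0+\gamma t).\]
Here $\alpha_0\ll H$ is prime to $\gamma$, and $\beta=b_r(\alpha_0)$ is nonzero and divisible by some $\fd\in\CI$.

For $\alpha=\alpha_0+\gamma t$ we have $\gamma\,\sigma\alpha\equiv\beta\bmod\alpha$. So $s(\alpha)=\leg{\beta\gamma^2}{\alpha}$ if $\alpha$ is prime to $3$. The symbol $\leg\alpha\gamma$ does not depend on $t$, and \eqref{rec} yields
\[s(\alpha_0+\gamma t)=g_0(t)\prod_{\fl}g_\fl(t),\qquad g_\fl(t)=\prod_{\fp\mid\fl}\leg{\alpha_0+\gamma t}{\fp}^{v_\fp(\beta)}.\]
Here $|g_0|\le1$, the function $g_0$ is periodic modulo $9$, and $\fl$ runs over the primes of $K$ dividing $\N_{L/K}\beta$ but not $3$. Each $g_\fl$ is periodic modulo $\fl$.

Write $(\N_{L/K}\beta)=\fc\,\N_{L/K}\fd$. Since $\N\beta\ll H^6R^{36}$, we have $\N\fc\leq H^{8/3}$. If $\fc$ has a prime factor of norm greater than $H^{4/3}$, call it $\fl_0$. Otherwise let $\fl_0$ be a prime factor of $\N_{L/K}\fd$ that does not divide $\fc$. It exists because $\N_{L/K}\fd$ is squarefree and $\N\fd>\N\fc$. In both cases $\fl_0$ divides $\N_{L/K}\beta$ exactly once, its norm $Q$ satisfies $H^{1/2}\leq Q\leq H^{8/3}$, and all the other $\fl$ have norm at most $H^{4/3}$. As $Q>\N\gamma$, the function $g_{\fl_0}(t)$ is a root of unity times $\chi(t+t_0)$, where $\chi$ is a nontrivial cubic character of $\CO_K/\fl_0$.

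Group $(9)$ and the primes $\fl\ne\fl_0$ into ideals $(q_1),\dots,(q_k)$ of norm at most $H^{4/3}$, with at most one of norm $\leq H^{2/3}$. Then $1\le k\leq11$. We remove the corresponding periodic factors by the $q$-analogue of van der Corput's method \cite{HB,GR}. Put $A=\lfloor H^{1/5}\rfloor$, so that $A|q_i|\leq Z$. Suppose that $g$ is bounded and periodic modulo $q_i$, and that $G$ is bounded and supported on $|t|\ll Z$. Shifting by $q_i,2q_i,\dots,Aq_i$ and applying Cauchy's inequality, we get
\[\Bigl|Z^{-2}\sum_tg(t)G(t)\Bigr|^2\ll\frac1A+\max_{0<|h|<A}\Bigl|Z^{-2}\sum_tG(t+hq_i)\ov{G(t)}\Bigr|.\]
Differencing preserves the periods of the other factors and removes the additive character. After $k$ steps it remains to bound
\begin{equation}\label{last}
\sum_tV(t/Z)P(t),\qquad P(t)=\prod_{I\subset\{1,\dots,k\}}\chi^{(-1)^{|I|}}\Bigl(t+t_0+\sum_{i\in I}h_iq_i\Bigr).
\end{equation}
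Here $0<|h_i|<A$, $\chi^{-1}$ means $\ov\chi$, and $V$ lies in a bounded subset of $C_c^\infty(\BC)$.

The residue characteristic $\ell$ of $\fl_0$ is at least $H^{1/4}$, so each $h_iq_i$ is nonzero modulo $\fl_0$. Since $\ell>k$, some additive character $\CO_K/\fl_0\to\ov\BF_3^\times$ is nontrivial at all of them. Hence $\prod_i(1-[h_iq_i])\neq0$ in the group ring $\BF_3[\CO_K/\fl_0]$. This means that the rational function inside $P$ has a zero or pole of order prime to $3$. By Weil's bound, the complete sums of $P$ modulo $\fl_0$ against additive characters are $O(Q^{1/2})$. The dual lattice of $\fl_0$ is $\gg Q^{-1/2}$-separated, so Poisson summation bounds \eqref{last} by
\[O\bigl(Q^{-1/2}Z^2(1+Q/Z^2)\bigr)=O(Z^2H^{-1/4}).\]
This saves a fixed power of $H$ on the coset.
\end{proof}

\begin{lem}\label{variance}
We have $\sum_{W(\alpha/H)\neq0}\bigl|\sum_{r=1}^R(\nu_r(\alpha)-\Delta)\bigr|^2\ll RH^6$.
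\end{lem}
\begin{proof}
Fix a Schwartz function $\Phi$ with compactly supported Fourier transform such that $\Phi\geq1$ on the support of $W$. Put
\[u_r(\xi)=\sum_\alpha(\nu_r(\alpha)-\Delta)\Phi(\alpha/H)e(-\xi\cdot\alpha),\qquad\xi\in(\BR/\BZ)^6.\]
By Parseval's identity $\int|u_r|^2\ll H^6$, and it suffices to show that $\int|\sum_ru_r|^2\ll RH^6$.

Let $\|\cdot\|$ denote the distance to the nearest integer point. Poisson summation along the cosets of $\BZ\gamma_r$ shows that $u_r(\xi)=0$ unless $\|\xi\cdot\gamma_r\|\ll R^6/H$. Let $\fM$ be the set of $\xi$ for which this inequality holds for at least six indices $r$. Outside $\fM$ we have $|\sum_ru_r|^2\leq5\sum_r|u_r|^2$, which contributes $O(RH^6)$.

Since any six of the $\gamma_r$ are independent, $\fM$ has measure $O(R^{42}H^{-6})$. By Cramer's rule, every $\xi\in\fM$ satisfies $q\xi=z+O(R^{36}/H)$ for some $z\in\BZ^6$ and some integer $1\leq q\ll R^{36}$. We claim that
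\begin{equation}\label{major}
u_r(\xi)\ll R^{60}H^{6-1/8}\qquad(\xi\in\fM).
\end{equation}
Granting this, $\fM$ contributes $O(R^{164}H^{6-1/4})=O(H^6)$, and the lemma follows.

For $\fd\in\CI$ let $\Lambda=\{\alpha\in\CO:\fd\mid b_r(\alpha)\}$. An element of $\fp_i\setminus\sigma^{-1}\fp_i$ has nonzero image under $b_r$ modulo $\fp_i$. As the $\N\fp_i$ are distinct primes, $\Lambda$ has index $\N\fd$. We apply Poisson summation on each $\Lambda$. The frequencies in $\BZ^6$ cancel the term $\Delta$, and we get
\[u_r(\xi)=\sum_{\fd\in\CI}\frac{H^6}{\N\fd}\sum_{y\in\Lambda^*\setminus\BZ^6}\widehat\Phi\bigl(H(\xi+y)\bigr)+O(H^{11/2}).\]
The error term accounts for the kernel of $b_r$, which has rank $2$. If $y$ contributes, then $qy+z$ is a vector of the dual lattice $\Lambda^*$ of length at most $\tau$, where $\tau\asymp R^{36}/H$. It is nonzero because $q$ is prime to $\N\fd$.

Let $1\leq\mu_1\leq\dots\leq\mu_6$ be the successive minima of $\Lambda$. By Minkowski's theorem $\prod\mu_i\asymp\N\fd$, so $\mu_3\ll H^{7/8}\ll1/\tau$. By Mahler's theorem the minima of $\Lambda^*$ are $\asymp1/\mu_i$. The number of nonzero vectors of $\Lambda^*$ of length at most $\tau$ is thus $O(\prod_i(1+\tau\mu_i))$, and it is zero unless $\tau\mu_6\gg1$. So $\fd$ contributes
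\[\ll H^6\tau\prod_{i\leq5}(\mu_i^{-1}+\tau)\ll H^6\tau\mu_3^{-3}.\]
If $\mu_3\leq Y\ll H^{7/8}$, then $\Lambda$ has a vector of length at most $Y$ outside the kernel of $b_r$. So $\fd$ divides a nonzero element of size $O(R^6Y)$ in the lattice $b_r(\CO)$, which has rank $4$. There are $O(R^{24}Y^4)$ such elements, and each is divisible by $O(1)$ ideals of $\CI$. Summing over dyadic $Y\ll H^{7/8}$ gives \eqref{major}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
By Lemmas \ref{cosets} and \ref{variance} and Cauchy's inequality,
\[R\Delta\sum_\alpha f(\alpha)=\sum_r\sum_\alpha f(\alpha)\nu_r(\alpha)-\sum_\alpha f(\alpha)\sum_r(\nu_r(\alpha)-\Delta)\ll RH^{6-c_0}+R^{1/2}H^6.\]
It remains to divide by $R\Delta$.
\end{proof}

\subsection{Sums over primes}
\begin{proof}[Proof of Theorem \ref{spin}]
We first check \eqref{I}. Put $H=x^{1/6}$. Let $\CF$ be the part of norm at most one of the usual fundamental cone for $\CE$ in $L\otimes\BR$. It is bounded and has Lipschitz parametrizable boundary. The sum in \eqref{I} is the sum of $\varphi(\alpha)s(\alpha)$ over $\alpha\in\fd\cap H\CF$.

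Let $0<\eta<1$. Up to $O(H^{6-\eta})$ points, $\CO\cap H\CF$ is a disjoint union of $O(H^{6\eta})$ boxes. The indicator function of each box has a Fourier transform of $L^1$-norm $O((\log H)^6)$. The function $\varphi\cdot1_\fd$ is a combination of $O(1)$ indicator functions of lattice cosets, and the Fourier coefficients of each have $\ell^1$-norm one. Proposition \ref{linear}, with $W=1$ on $\CF$, therefore bounds the sum by $O(H^{6-\eta}+H^{6-c+6\eta}(\log H)^6)$, uniformly in $\fd$. A small $\eta$ gives \eqref{I}.

For \eqref{II} we follow the method of \cite{FIMR}. By symmetry we may assume $M\geq N$. For $\alpha,\beta$ prime to $3$, the law \eqref{rec} gives
\[s(\alpha\beta)=s(\alpha)s(\beta)[\alpha,\sigma\beta]\,\Xi_\beta(\alpha),\qquad\Xi_\beta(\alpha)=\leg{\alpha}{\sigma\beta\cdot\sigma^2\beta}.\]
We choose balanced generators, fix their classes modulo $m$, and fix a unit modulo $\CE$. We are left with $O(1)$ sums $B=\sum_{\alpha,\beta}v_\alpha v'_\beta\Xi_\beta(\alpha)$ with bounded coefficients. By H\"older's inequality,
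\[|B|^{18}\ll N^{17}\sum_\beta\Bigl|\sum_{|\alpha|\ll M^3}v''_\alpha\Xi_\beta(\alpha)\Bigr|,\]
where $v''$ is the $18$-fold multiplicative convolution of $v$, so that $v''_\alpha\ll M^{o(1)}$. We replace the absolute values by unimodular coefficients and apply Cauchy's inequality in $\alpha$. This gives
\[|B|^{36}\ll N^{34}M^{18+o(1)}\sum_{\beta_1,\beta_2}\Bigl|\sum_\alpha\Xi_{\beta_1}(\alpha)\ov{\Xi_{\beta_2}(\alpha)}\Bigr|,\]
where $\alpha$ runs over a cube of side $\asymp M^3$. The character $\Xi_{\beta_1}\ov{\Xi_{\beta_2}}$ is periodic modulo $\N(\beta_1\beta_2)\leq M^2$. If some prime divides $\N(\beta_1\beta_2)$ exactly once, then it is not principal and the inner sum is $O(M^{17})$. For the other pairs $\N(\beta_1\beta_2)$ is squarefull, and there are at most $N^{1+o(1)}$ of them. Hence $|B|^{36}\ll M^{36+o(1)}N^{35}$, which is \eqref{II} with $\delta_2=1/36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
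Part 1 follows from Proposition \ref{first} and Theorem \ref{quoted}, and part 2 is Theorem \ref{criterion}.

For part 3, let $\iota$ be the automorphism $\alpha\mapsto\ov{\sigma\alpha}$ of $L$. It is an involution and it inverts $\omega$. For a completely split prime element $\varpi$, the law \eqref{rec} gives
\[\leg{\iota\varpi}{\varpi}=[\varpi,\iota\varpi]\leg{\varpi}{\iota\varpi}=[\varpi,\iota\varpi]\leg{\iota\varpi}{\varpi}^{-1}.\]
Since $\rho_1=\sigma\varpi\cdot\iota\varpi$, we obtain
\[\leg{\rho_1}{\varpi}=[\varpi,\iota\varpi]^2s(\varpi),\qquad\text{and also}\qquad\leg\varepsilon\varpi=[\varpi,\varepsilon].\]
Let $\varphi(\alpha)=[\alpha,\iota\alpha]^2$ if $\N\alpha\equiv a\bmod m$ and $[\alpha,\varepsilon]=1$, and let $\varphi(\alpha)=0$ otherwise. This is a function on $\CO/m$.

Let $p\equiv a\bmod m$ split completely in $L$. By Lemma \ref{three}, exactly two primes $\fp\mid p$ have $a_\varphi(\fp)\neq0$, namely those above $\rho$. Their values are $[\CO^\times:\CE]\zeta$ and $[\CO^\times:\CE]\ov\zeta$, where $\zeta\in\mu_3$ equals $1$ if and only if $p$ is special. Now $\zeta+\ov\zeta$ is $2$ for special $p$ and $-1$ otherwise, and the primes of higher degree contribute $O(x^{1/2})$ to the sum in Theorem \ref{spin}. So one third of the completely split primes $p\equiv a\bmod m$ are special. As $L\cap\BQ(\mu_m)=K$, one third of the primes $p\equiv a\bmod m$ split completely. This proves part 3.

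Finally, by Proposition \ref{first} the set $\CS$ contains at most one third of the primes $p\equiv1\bmod9$. Its upper density is therefore at most
\[\frac12+\frac13\cdot\frac19+\frac16\cdot\frac13=\frac{16}{27}.\qedhere\]
\end{proof}

\end{document}
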